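\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Asymptotic stability of planar rarefaction waves for the multi-dimensional radiative Euler equations on half space}
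\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the outflow problem for the radiative Euler equations on the half space of dimension two or three. The gas has no viscosity, heat conduction or damping, so nothing in the equations dissipates vorticity. For every planar rarefaction wave that moves away from a subsonic outflow boundary, of any strength, we construct a smooth planar solution converging to it. We prove that this solution is stable under small planar and localized multi-dimensional perturbations in weighted Sobolev spaces. The perturbed solutions are global and smooth, and they converge uniformly to the rarefaction wave at the exact rate $t^{-1/2}$. The conclusion fails if the gas does not flow out. The proof combines a weighted estimate that turns the escape of vorticity into dissipation, a null form version of Kawashima's compensation argument, and a supersolution adapted to the edges of the fan.
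\end{abstract}

\tableofcontents

\section{Introduction}

On the half space $\R^n_+=\{(x,y):x>0,\ y\in\R^{n-1}\}$, $n=2,3$, we consider the radiative Euler equations
\begin{equation}\label{RE}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=0,\\
\big(\rho(e+\frac12|u|^2)\big)_t+\dv\big(\rho u(e+\frac12|u|^2)+pu\big)+\dv q=0,\\
-\nabla\dv q+q+\nabla\theta^4=0 .
\end{cases}
\end{equation}
Here $\rho$ is the density, $u=(u_1,u')$ the velocity, $\theta$ the temperature and $q=(q_1,q')$ the radiative flux. The pressure, internal energy and entropy are
\[
p=\rho\theta,\qquad e=\frac{\theta}{\gamma-1},\qquad s=\frac{\log\theta}{\gamma-1}-\log\rho,\qquad\gamma>1 .
\]
The gas constant and the radiation constants have been scaled to one. We use the unknown $U=(p,u,\Theta)$, $\Theta=\theta^4$, with initial data
\begin{equation}\label{ID}
U(x,y,0)=U_0(x,y),\qquad U_0\to U_+\quad\text{as }x\to+\infty,
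\end{equation}
and boundary conditions
\begin{equation}\label{BC}
q_1=0,\qquad \ell\cdot(U-U_-):=\ell_1(p-p_-)+\ell_2(u_1-u_-)=0\qquad\text{on }x=0 .
\end{equation}
The states $U_\pm=(p_\pm,(u_\pm,0),\theta_\pm^4)$ are constant, and $\ell_1,\ell_2\ge0$ are not both zero. The choice $\ell_1=0$ prescribes the normal velocity, and $\ell_2=0$ prescribes the pressure. The \emph{non-reflecting} choice $\ell_2=\rho_-\sqrt{\gamma\theta_-}\,\ell_1$ prescribes the incoming characteristic variable.

The characteristic speeds in the $x$-direction are $\lambda_1=u_1-\sqrt{\gamma\theta}$, $\lambda_2=u_1$ and $\lambda_3=u_1+\sqrt{\gamma\theta}$. Put $\lambda_\pm=\lambda_3(U_\pm)$. The 3-rarefaction curve through $U_-$, parametrized by $w=\lambda_3$, is
\[
R(w):\qquad u_1=u_-+\frac{2(w-\lambda_-)}{\gamma+1},\quad u'=0,\quad \sqrt{\gamma\theta}=w-u_1,\quad s=s_- .
\]
We assume
\begin{equation}\label{states}
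U_+=R(\lambda_+),\qquad u_-<0<\lambda_-<\lambda_+ .
\end{equation}
Thus the gas leaves the domain at subsonic speed, while the rarefaction wave
\begin{equation}\label{fan}
U^r(x/t)=R(w^r(x/t)),\qquad w^r(\xi)=\min\{\max\{\xi,\lambda_-\},\lambda_+\},
\end{equation}
moves into it. The strength $\lambda_+-\lambda_-$ is arbitrary, and $u_+$ may have either sign.

System \eqref{RE} is the model of a radiating gas described by Vincenti and Kruger \cite{VK}. Hamer \cite{Ham} reduced it to a scalar conservation law coupled with an elliptic equation. For that scalar model, the stability of rarefaction waves was proved by Kawashima and Tanaka \cite{KT} on the line, by Ji, Zhang and Zhu \cite{JZZ} on the half line, and by Gao, Ruan and Zhu \cite{GRZ} in the whole space. Zhang and Zhu \cite{ZZ} proved it for weak planar waves on the half plane, and pointed out that the corresponding problem for systems is much harder. Their paper is our starting point.

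For the full system \eqref{RE} there is a developed theory in one dimension. Kawashima, Nikkuni and Nishibata \cite{KNN} studied solutions near constant states. Rarefaction waves were treated by Lin \cite{Lin}, shock profiles by Nguyen, Plaza and Zumbrun \cite{NPZ}, contact waves by Wang and Xie \cite{WX}, and generic weak Riemann solutions by Cheng and Eun \cite{CE}. Fan, Ruan and Xiang \cite{FRX1,FRX2} proved the stability of rarefaction waves of arbitrary strength for inflow and outflow problems on the half line.

In several dimensions, the known stability theorems for planar rarefaction waves rely on stronger dissipation. After the work of Xin \cite{Xin} on scalar viscous conservation laws, Li and Wang \cite{LW} and Li, Wang and Wang \cite{LWW} treated the Navier--Stokes equations with periodic transverse variables. Recently Duan, Huang, Li and Xu \cite{DHLX} treated weak waves of the Navier--Stokes--Fourier system in $\R^3$, for perturbations of zero mass, with the rate $t^{-11/25}$. For \eqref{RE} with $n\ge2$ the Shizuta--Kawashima condition \cite{SK} fails, since radiation does not act on vorticity. Blanc, Ducomet and Ne\v casov\'a \cite{BDN} restored this condition in a related model by adding friction. To our knowledge, no global stability theorem was known for a wave pattern of \eqref{RE} itself in more than one dimension.

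The aim of this paper is to prove such a theorem for the wave \eqref{fan}. There are three difficulties.

The first is the vorticity. It is not damped, and it is produced at all times inside the fan, at distance of order $t$ from the boundary. We use the fact that, under \eqref{states}, the bounded quantity $x/(x+t)$ decreases along every particle path at a rate comparable to $1/(x+t)$. A weighted transport estimate then gives the vorticity the space-time bound that viscosity would have given. The argument requires $|\nabla U|\le C/(x+t)$, and in two dimensions this is exactly the decay that can be recovered. That through-flow can stabilize an inviscid fluid is known for the incompressible Euler equations; see Guo and Wang \cite{GW}. Exponential weights for transversal fields go back to Goodman \cite{Goo}.

The second is the radiative boundary layer, in which normal derivatives do not gain decay; this was already observed in \cite{ZZ}. As in \cite{ZZ}, we rely on tangential derivatives and a div-curl decomposition. We choose a vector field that is tangent to the boundary and non-characteristic in the whole domain, so that a single normal derivative suffices. We write the compensation argument of \cite{SK} with null forms, whose boundary terms are tangential.

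The third is that a planar error term is not integrable in $y$. Following \cite{Xin,ZZ}, we therefore perturb around an exact planar solution. For a system there is no maximum principle to make this solution monotone. We prove instead that its gradient differs from that of a monotone profile by $O(t^{-21/20})$, which is integrable in time; the corresponding bound in \cite{DHLX} is $O(t^{-24/25})$. We remove the cross diffusion by a derivative correction, a device also used in \cite{DHLX}. The gain comes from a further correction of the profile and from a weight given by the reciprocal of a supersolution.

Section \ref{S2} contains the approximate wave, the reformulated problems and the main Theorem \ref{main}. Section \ref{S3} contains the proof, and shows that outflow is necessary.

\medskip
\noindent\textbf{Notations.} We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Constants may depend on $\gamma$, $U_\pm$ and $\ell$. We set $\la z\ra=(1+z^2)^{1/2}$, $\partial=(\partial_t,\nabla)$, $D_t=\partial_t+u\cdot\nabla$, and
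\[
r=t+x,\qquad\xi=x/t .
\]
A vector $X$ in the state space has components $X_p,X_u,X_\Theta$, and $X^\flat=(X_p,X_{u_1},X_\Theta)$. On $\R_+$ or $\R^n_+$, the class $\cS$ consists of the functions with $\la x\ra^kf\in H^k$ for all $k$. A single integral is over space, unless the integrand depends on time only. A double integral is over space and the time interval under consideration.

\section{Preliminaries and main theorem}\label{S2}

\subsection{Preliminaries}

Let $J=J[U]$ be the bounded solution of $J-\Delta J=\Theta$ with $J_x|_{x=0}=0$. Then
\begin{equation}\label{ell}
q=-\nabla J,\qquad Q:=\dv q=\Theta-J,
\end{equation}
and $J,q,Q$ depend linearly on $U$. System \eqref{RE} becomes $P(U)U+b(U)Q[U]=0$, where $b=(\gamma-1)(1,0,4\Theta/p)$ and
\begin{align*}
P(U)X&=X_t+\sum_jA_j(U)\partial_jX\\
&=\big(D_tX_p+\gamma p\dv X_u,\ \ D_tX_u+\rho^{-1}\nabla X_p,\ \ D_tX_\Theta+4(\gamma-1)\Theta\dv X_u\big).
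\end{align*}
Define the positive symmetric matrix $S(U)$ by
\[
SX\cdot X=4\Theta\Big[p\Big(\frac{X_p}{p}-\frac{X_\Theta}{4\Theta}\Big)^2+\rho|X_u|^2+\frac p{\gamma-1}\Big(\frac{X_\Theta}{4\Theta}\Big)^2\Big].
\]
A direct computation gives
\begin{equation}\label{sym}
S(A_j-u_j)X\cdot\tilde X=4\Theta\,(X_{u_j}\tilde X_p+X_p\tilde X_{u_j}),\qquad Sb\cdot X=X_\Theta .
\end{equation}
If $\ell\cdot X=0$, then $X_pX_{u_1}\le0$. Hence the boundary condition is strictly dissipative:
\begin{equation}\label{diss}
SA_1X\cdot X\le-c|X|^2\qquad\text{if $\ell\cdot X=0$ and $U$ is near $U_-$}.
\end{equation}
The boundary is non-characteristic, with exactly one incoming characteristic.

For planar flows with $u'=0$ we use the variables $Y=Y(U)$ given by
\begin{equation}\label{Y}
Y_1=u_1-u_--I(p),\qquad Y_2=s-s_-,\qquad Y_3=\lambda_-+\tfrac{\gamma+1}4\big(u_1-u_-+I(p)\big),
\end{equation}
where $I(p)=\frac{2\sqrt{\gamma\theta_-}}{\gamma-1}\big((p/p_-)^{(\gamma-1)/(2\gamma)}-1\big)$. Then $Y(R(w))=(0,0,w)$, and the system reads
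\[
Y_t+\hat A(Y)Y_x+\hat b(Y)Q=0 .
\]
The second row of $\hat A$ is $(0,u_1,0)$. Since $Y_1,Y_3$ are the Riemann invariants of isentropic flow,
\begin{equation}\label{diag}
\hat A(Y)=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)\qquad\text{when }Y_2=0 .
\end{equation}
We write $\lambda_i(w)=\lambda_i(R(w))$ and $B_{ij}(w)=(\hat b_i\,\partial_{Y_j}\Theta)(0,0,w)$. Let $X^i$ be the $i$-th eigenvector of $A_1$, normalized by $SX^i\cdot X^i=1$. By \eqref{sym},
\[
\nu_i(w):=B_{ii}(w)=(X^i_\Theta)^2>0,\qquad i=1,2,3 .
\]

Next we choose the vector fields. By \eqref{states} there is a smooth function $\mu(\xi)$, zero on $[0,\lambda_-]$ and constant for large $\xi$, such that $\lambda_2(w^r(\xi))<\mu(\xi)<w^r(\xi)$. Let $h(\xi)=1$ for $\xi\le\lambda_-$, and let $h'/h=\mu'/(\mu-\xi)$ for $\xi\ge\lambda_-$, where $\mu<\xi$. Then the fields
\begin{equation}\label{fields}
T=\partial_t+\mu\partial_x,\qquad Z=(T,\nabla_y),\qquad N=h\partial_x
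\end{equation}
commute, and the fields $Z$ are tangent to the boundary. If $U$ is uniformly close to $U^r$, then $A_1(U)-\mu$ and $u_1-\mu$ have bounded inverses. Also $\lambda_2(w^r(\xi))-\xi\le-c(1+\xi)$ for $\xi\ge0$, because $u_-<0$. So for such $U$,
\begin{equation}\label{escape}
D_t\Big(\frac xr\Big)=\frac{u_1t-x}{r^2}\le-\frac cr .
\end{equation}

We smooth the two edges of the fan separately, using Hopf--Cole solutions of the Burgers equation as in \cite{HN}. With $\nu_\pm=\nu_3(\lambda_\pm)$, let
\[
H(z)=2\Big(\int_0^\infty e^{-z\varsigma/2-\varsigma^2/4}\,d\varsigma\Big)^{-1},\qquad
w^\pm=\lambda_\pm\mp\sqrt{\frac{\nu_\pm}t}\,H\Big(\pm\frac{\lambda_\pm t-x}{\sqrt{\nu_\pm t}}\Big).
\]
Then $w^\pm_t+w^\pm w^\pm_x=\nu_\pm w^\pm_{xx}$. Set
\[
w=\chi_0\lambda_-+\chi_1w^-+\chi_2w^++\chi_3\lambda_+ .
\]
Here $\chi_j(\xi)$ is a smooth partition of unity with three monotone transitions, which take place in compact subintervals of $(0,\lambda_-)$, $(\lambda_-,\lambda_+)$ and $(\lambda_+,\infty)$. Thus $r\approx t$ on the support of $\partial w$. Put
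\[
d=\operatorname{dist}(x,[\lambda_-t,\lambda_+t]),\qquad G=(tw_x)^{1/2}+r^{-1},\qquad
\Gamma=\sum_\pm\Big\la\frac{x-\lambda_\pm t}{\sqrt t}\Big\ra^{-1}.
\]
We write $f=\cO(g)$ if $|\partial^\alpha f|\le C_\alpha r^{-|\alpha|/2}g$ for all $\alpha$. We write $f\equiv\tilde f$ if $f-\tilde f=\cO(r^{-2}\Gamma)$.

\begin{lem}\label{Lw}
For large $t$ the following hold.

{\rm(i)} $\lambda_-\le w\le\lambda_+$, $|w-w^r|\lesssim t^{-1/2}$, and $w(\lambda_-t,t)-\lambda_-=H(0)\sqrt{\nu_-/t}$.

{\rm(ii)} $0\le tw_x\lesssim e^{-d/\sqrt t}$. For each $L$, we have $tw_x\ge c_L>0$ if $d\le L\sqrt t$ and $t\ge t_L$.

{\rm(iii)} $\partial w=\cO(r^{-1}G)$ and $w_t+ww_x-\nu_3(w)w_{xx}=\cO(r^{-2}G)$.

{\rm(iv)} $w_{xxx}\equiv0$, $w_x^2\equiv w_x/t$, $t^{-2}(x-wt)w_x\equiv0$, and $r^{-1/2}G+r^{-1}\lesssim\Gamma$.
\end{lem}

\begin{proof}
We have $H'=H(H-z)/2>0$. The integral formula gives, for all $j,k\ge0$,
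\begin{align*}
&|\partial_z^k(H-z)|\lesssim\la z\ra^{-1-k},\quad H'\ge c&&(z\ge0),\\
&\la z\ra^j|\partial_z^kH|\lesssim(H')^{1/2}\lesssim e^{-z^2/9}&&(z\le0).
\end{align*}
In the two outer transition zones all derivatives of $w$ are exponentially small, and the cut-offs contribute nonnegative terms to $w_x$. In the middle zone $|\partial^\alpha(w-x/t)|\lesssim t^{-1-|\alpha|}$. This proves the claims in these zones. Elsewhere $w$ is constant or equals $w^\pm$, and the claims follow from the bounds on $H$. For (iii) we use $|\nu_3(w)-\nu_\pm|\lesssim t^{-1/2}\la z\ra$ and $|w_{xx}|\lesssim t^{-3/2}\la z\ra^{-3}G$, where $z$ is the argument of $H$. Each further derivative gains a factor $t^{-1/2}$.
\end{proof}

\begin{lem}[Approximate wave]\label{La}
For large $t$ there is a smooth planar function $U^a$, with $u'=0$, that has the following properties. Put
\[
Y^a=Y(U^a),\quad Q^a=Q[U^a],\quad F^a=P(U^a)U^a+b(U^a)Q^a,\quad \hat F=Y'(U^a)F^a .
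\]

{\rm(i)} $\ell\cdot(U^a-U_-)=0$ on $x=0$. The difference $Y^a-(0,0,w)$ is $\cO(r^{-1})$, and its first derivatives are $\cO(r^{-3/2})$.

{\rm(ii)} $r^{k/2}|T^kQ^a|+|Q^a_x|\lesssim r^{-3/2}$ and $r^{k/2}|T^kF^a|+|F^a_x|\lesssim r^{-2}$ for each $k\ge0$.

{\rm(iii)} $|\hat F_1|+|\hat F_2|\lesssim r^{-2}(\Gamma+e^{-x/2})$ and $|\hat F_3|\lesssim r^{-2}(G+\Gamma+e^{-x/2})$.

\noindent In the non-reflecting case one can also arrange that $U^a=U_+$ for large $\xi$.
\end{lem}

\begin{proof}
For $i=1,2$ put $r_i=x-\lambda_i(w)t\approx r$ and $L_i=\partial_t+\lambda_i(w)\partial_x$. We take $Y_3^a=w$ and
\[
Y^a_i=k_i(w)w_x+\frac{f_i(w)}{r_i},\qquad k_i=\frac{B_{i3}}{\lambda_i-w},
\]
with smooth functions $f_i$ to be chosen. Lemma \ref{Lw} gives
\[
Y_i^a=\cO(r^{-1}),\qquad\partial Y_i^a=\cO(r^{-3/2}G+r^{-2}),\qquad\partial_x^2Y_i^a\equiv0 .
\]
Therefore, with coefficients evaluated at $(0,0,w)$,
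\[
\Theta^a_{xx}\equiv\partial_{Y_3}\Theta\,w_{xx}+\partial_{Y_3}^2\Theta\,\frac{w_x}t,\qquad\partial_x^4\Theta^a\equiv0 .
\]
Extend $Y^a$ by the same formula to small negative $\xi$, and cut it off there to the constant $(0,0,\lambda_-)$. Solving the Neumann problem gives
\[
Q^a=-\Theta^a_{xx}-\tfrac12e^{-|\cdot|}*\partial_x^4\Theta^a-j(t)e^{-x},\qquad j(t)=\big(\tfrac12e^{-|\cdot|}*\Theta^a_x\big)(0,t).
\]
The middle term is $\equiv0$. We have $|j^{(k)}|\lesssim t^{-2-k/2}$, and $T=\partial_t$ for $x\le\lambda_-t$. Hence $|T^k(je^{-x})|\lesssim r^{-2-k/2}e^{-x/2}$. The last term is therefore allowed by (ii) and (iii), and we leave it out from now on.

By Lemma \ref{Lw}, $L_iw=(\lambda_i-w)w_x+\cO(r^{-3/2}G)$ and $(\partial_t+w\partial_x)w_x\equiv-w_x/t$. Also $L_ir_i=-t\lambda_i'L_iw$ and $r_i=(w-\lambda_i)t+(x-wt)$. Consequently
\begin{align*}
L_i(k_iw_x)&\equiv B_{i3}w_{xx}+\big((\lambda_i-w)k_i'-k_i\big)\frac{w_x}t,\\
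L_i\Big(\frac{f_i}{r_i}\Big)&=\Big(\frac{f_i'}{r_i}+\frac{t\lambda_i'f_i}{r_i^2}\Big)L_iw\equiv-\Big(f_i'+\frac{\lambda_i'f_i}{w-\lambda_i}\Big)\frac{w_x}t .
\end{align*}
By \eqref{diag}, the only other convective term in the first two equations that is not $\equiv0$ is
\[
\hat A_{13}(Y^a)w_x\equiv\partial_{Y_2}\hat A_{13}\Big(k_2+\frac{f_2}{w-\lambda_2}\Big)\frac{w_x}t .
\]
The terms $B_{i3}w_{xx}$ cancel against $\hat b_iQ^a$. We obtain
\[
\hat F_i\equiv\Big(g_i-f_i'-\frac{\lambda_i'f_i}{w-\lambda_i}+\delta_{i1}\frac{\partial_{Y_2}\hat A_{13}}{w-\lambda_2}f_2\Big)\frac{w_x}t,\qquad i=1,2,
\]
where the $g_i(w)$ are smooth and independent of $f_1,f_2$. We choose $(f_1,f_2)$ so that both brackets vanish. This is a linear system of ordinary differential equations on $[\lambda_-,\lambda_+]$. The third equation gives $\hat F_3\equiv w_t+ww_x-\nu_3w_{xx}+\cO(r^{-2}G)$. This proves (ii) and (iii).

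If we impose $f_i(\lambda_-)=0$, then $U^a=U_-$ near the boundary, and (i) follows. In the non-reflecting case we impose $f_i(\lambda_+)=0$ instead, so that $U^a=U_+$ for large $\xi$. In that case $\ell$ is a multiple of $dY_3$ at $U_-$, so the error in the boundary condition is quadratic in $(Y_1^a,Y_2^a)$. By the implicit function theorem it is removed by adding $\chi_0(\xi)g(t)$ to $Y_3^a$, with $|g^{(k)}|\lesssim t^{-2-k}$. This changes none of the estimates.
\end{proof}

The next lemma describes the radiative boundary layer. We write
\[
\cK f(x)=\int_0^\infty e^{-c|x-x'|}|f(x')|\,dx'
\]
for some $c>0$. This operator is bounded on $L^2$ and $L^\infty$. Powers of $r$ can be moved across it at the cost of decreasing $c$.

\begin{lem}\label{Lode}
Let $\kappa$ be bounded and Lipschitz on $\R_+$. Let $(g,Q)$ be a bounded solution of $g'=Q+f_1$, $Q'=g+\kappa Q+f_2$. Then, with constants depending only on $\sup|\kappa|$,
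\[
|g|+|Q|\lesssim e^{-cx}|g(0)|+\cK\big(|f_1|+|f_2|+|\kappa'g|\big).
\]
\end{lem}

\begin{proof}
Let $\kappa_\pm=\kappa/2\pm(1+\kappa^2/4)^{1/2}$ and $g_\pm=Q-\kappa_\mp g$. Then $\pm\kappa_\pm\ge c$ and $g_\pm'=\kappa_\pm g_\pm+O(|f_1|+|f_2|+|\kappa'g|)$. Integrate the equation for $g_+$ from infinity and the equation for $g_-$ from zero, using $|g_-(0)|\le|g_+(0)|+C|g(0)|$.
\end{proof}

Let $\bar U$ be a planar function that satisfies the boundary condition, and let $\bar Q=Q[\bar U]$. Our two reformulated problems both have the following form, where $U=\bar U+V$:
\begin{equation}\label{pert}
P(U)V+b(U)Q[V]=MV^\flat+F,\qquad\ell\cdot V|_{x=0}=0 .
\end{equation}
Here $MV^\flat=-(A_1(U)-A_1(\bar U))\bar U_x-(b(U)-b(\bar U))\bar Q$. In the first problem $n=1$, $\bar U=U^a$ and $F=-F^a$, possibly multiplied by a cut-off in time. In the second $n\ge2$, $\bar U$ is an exact planar solution and $F=0$.

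Data are called \emph{compatible} if all time derivatives at the initial time, computed from the equations, satisfy the differentiated boundary condition. We use the standard local theory of symmetric hyperbolic systems with a non-characteristic, strictly dissipative boundary condition \cite[Chapter 11]{BS}, \cite{Sch}, in the following form. Compatible data in $H^\infty$ with $U$ close to $U^r$ give a unique smooth local solution of \eqref{pert}. It continues as long as $U$ stays close to $U^r$ and $\nabla U$ stays bounded. The map $V\mapsto Q[V]$ is linear, commutes with $\partial_t$, and is bounded on $W^{1,\infty}$ and on every $H^k$, so it enters that theory as a term of order zero. On bounded time intervals, the usual energy estimates with truncated weights propagate the property that $\la x\ra^{(k+j)/2}\nabla^kV\in L^2$ for all $k$, for any fixed real $j\ge0$ for which $F$ has this property. Thus all the norms used below are finite and continuous in time.

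\subsection{Main theorem}

\begin{thm}\label{main}
Let $n\in\{2,3\}$ and $\gamma>1$, and assume \eqref{states}. There are constants $\delta_0,c,C>0$ and a global smooth planar solution $U^*(x,t)$ of \eqref{RE}, \eqref{BC}, with $U^*(\cdot,0)-U_+\in H^\infty(\R_+)$, for which the following holds. Let $V_0\in\cS(\R_+)$ and $W_0\in\cS(\R^n_+)$ satisfy
\begin{equation}\label{small}
\|\la x\ra^9V_0\|_{H^{16}(\R_+)}+\|\la x\ra^4W_0\|_{H^8(\R^n_+)}\le\delta_0,
\end{equation}
and let $\bar U_0=U^*(\cdot,0)+V_0$ and $U_0=\bar U_0+W_0$ be compatible. Then \eqref{RE}--\eqref{BC} has a unique global smooth solution $U$. It satisfies
\begin{equation}\label{rate}
ct^{-1/2}\le\sup_{\R^n_+}|U(x,y,t)-U^r(x/t)|\le Ct^{-1/2}\qquad(t\ge C),
\end{equation}
\begin{equation}\label{grad}
|\nabla U|+|q|\le C(1+t+x)^{-1}\qquad(t\ge0).
\end{equation}
Let $\bar U$ be the planar solution with data $\bar U_0$. Then $W=U-\bar U$ satisfies $\|W(t)\|_{L^2}\le C\|W_0\|_{L^2}$ and
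\begin{equation}\label{Wrate}
|W|+(1+t+x)^{1/2}|\nabla W|\le C\|\la x\ra^4W_0\|_{H^8}\,(1+t+x)^{-n/4}.
\end{equation}
In the non-reflecting case one can take $U^*(\cdot,0)-U_+\in\cS(\R_+)$.
\end{thm}

\begin{remark}
The perturbations need not be irrotational or have zero mass, and no weight in $y$ is required. For a reflecting boundary, our profile $U^*$ has a tail of size $O(1/x)$, which cancels the leading waves that the fan sends to the boundary. We make no claim about planar data outside the neighborhood \eqref{small}, or about the sonic case $\lambda_-=0$.
\end{remark}

\begin{remark}
Compatible data are easy to produce. Any $V_0$ whose only nonzero component is $u'$ is compatible. More generally, $U^*$ is also defined for $-1\le t\le0$. Solve \eqref{pert} around $U^*$ from $t=-1$, with any small data in $\cS$ that vanish near $x=0$, and with $Q[V]$ multiplied by a cut-off equal to $0$ near $t=-1$ and to $1$ near $t=0$. The solution at $t=0$ is small and compatible. It may be planar or localized, for example axisymmetric with swirl.
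\end{remark}

The condition $u_-<0$ has no counterpart in the scalar model of \cite{ZZ}. For the gas it cannot be dropped.

\begin{prop}[Necessity of outflow]\label{neg}
Let $U$ be a global $C^1$ solution of \eqref{RE}, with $u$ and $\nabla u$ bounded on bounded time intervals, and with $u_1\ge0$ on $x=0$.

{\rm(i)} If $U$ is planar, then $\sup|u'(t)|\ge\sup|u'(0)|$. So $U$ does not converge uniformly to $U^r$ unless $u'(0)=0$.

{\rm(ii)} Let $n=3$, let $U$ be symmetric under rotations about the $x$-axis, and suppose that $y_1u_3-y_2u_2$ is not identically zero at $t=0$. Then $\limsup_{t\to\infty}t^{1/2}\sup|u'(t)|>0$. So the decay \eqref{Wrate} fails.
\end{prop}

\section{Asymptotics to planar rarefaction wave}\label{S3}

We place the initial time at a large value $t_1$. Theorem \ref{main} will follow from the next two theorems.

\begin{thm}\label{T1}
For each sufficiently large $t_1$ there is a smooth planar solution $U^\sharp$ on $t\ge t_1-1$ with the following property. Let $V_0\in\cS$, let $U^\sharp(t_1)+V_0$ be compatible, and let $\|\la x\ra^9V_0\|_{H^{16}}$ be small, depending on $t_1$. Then the planar solution $\bar U$ with these data is global. For $V=\bar U-U^a$ and $0\le k\le8$,
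\begin{gather}
|V|\le Cr^{-11/20},\qquad r^{k/2}\big(|T^k\partial V|+|T^kQ[V]|+|T^kq[V]|\big)\le Cr^{-21/20},\label{T1a}\\
r^{k/2}\big(|T^k\bar u'|+|T^k\partial\bar u'|+|T^kN^2\bar u'|\big)\le r^{-3}.\label{T1b}
\end{gather}
The constant $C$ does not depend on $t_1$.
\end{thm}

\begin{thm}\label{T2}
Let $t_1$ be sufficiently large, and let $\bar U$ be as in Theorem \ref{T1}. Let $W_0\in\cS$, let $\bar U(t_1)+W_0$ be compatible, and let $\delta=\|\la x\ra^4W_0\|_{H^8}$ be small, depending on $t_1$. Then the solution $U=\bar U+W$ is global, $\|W(t)\|_{L^2}\lesssim\|W_0\|_{L^2}$, and
\[
|W|+r^{1/2}\big(|\partial W|+|q[W]|\big)\le C(t_1)\,\delta\,r^{-n/4}.
\]
\end{thm}

\subsection{Weighted estimates for both perturbations}\label{S31}

We study \eqref{pert} on a bounded time interval starting at $t_0$. From now on $J,q,Q$ stand for $J[V],q[V],Q[V]$. We fix
\[
(a,m,\iota)=(\tfrac35,8,1)\ \text{ if }n=1,\qquad(a,m,\iota)=(0,4,0)\ \text{ if }n=2,3 .
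\]
We assume that, for some constant $C_0$, some function $\sigma(x,t)$ and all $k\le2m$,
\begin{equation}\label{H}
\begin{gathered}
|\bar U-U^r|\le C_0t^{-1/2},\qquad r^{k/2}|T^kF|\le\iota C_0r^{-2},\\
r^{k/2}\big(|T^k\partial\bar U|+|T^k\bar Q|\big)\le\sigma\le C_0r^{-1}.
\end{gathered}
\end{equation}
If $n\ge2$, we also assume that $\bar U$ is an exact solution satisfying \eqref{T1b}.

Let $\eps>0$ be small, let $t_0\ge1/\eps$, and put $\tau=\eps r\ge1$. We use the pointwise norms
\[
|f|_k^2=\sum_{|\alpha|\le k}\tau^{|\alpha|}|Z^\alpha f|^2,\qquad|f|_{-1}=0 .
\]
Since $N$ commutes with $Z$, we have $|\partial f|_k\approx|Zf|_k+|Nf|_k\approx\sum_{|\alpha|\le k}\tau^{|\alpha|/2}|\partial Z^\alpha f|$. Define
\[
E=\int\tau^a|V|_{2m}^2,\quad\cD=\int\tau^a|\partial V|_{2m-1}^2,\quad\cR_k=\int\tau^a|(Q,q)|_k^2,\quad\cB=\int_{x=0}\tau^a|V|_{2m}^2,
\]
and $\cR=\cR_{2m}$. The quantities of order zero are collected in
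\[
\cL=\sup_t\int\tau^a|V|^2+\iint\tau^a\big(Q^2+|q|^2+r\sigma^2|V^\flat|^2\big)+\iint_{x=0}\tau^a|V|^2 .
\]
We put $\cA=E(t_0)+\cL+\iota t_0^{a-1}$. The \emph{a priori} assumption is
\begin{equation}\label{AP}
|V|\le r^{-1/2},\qquad|\partial V|_m+|Q|_m\le\eps r^{-1}.
\end{equation}

\begin{prop}[\emph{A priori} estimates]\label{PA}
If $\eps$ is small, depending on $C_0$, then under these assumptions
\[
\sup_tE+\int(\cD+\cR+\cB)\le C_\eps\cA .
\]
The constant does not depend on $t_0$ or on the length of the interval.
\end{prop}

We divide the proof into several lemmas. In this subsection the implicit constants are independent of $\eps$ and $t_0$. For $|\alpha|=k$ we write $X=Z^\alpha V$ and $(J_\alpha,q_\alpha,Q_\alpha)=Z^\alpha(J,q,Q)$. On the boundary, $\ell\cdot X=0$ and $q_{\alpha,1}=0$.

A \emph{coefficient} is a smooth function of $(U,\bar U,\xi)$ that is independent of $\xi$ for large $\xi$. In a product of derivatives of total order at most $2m$, at most one factor has order greater than $m$. Hence, by \eqref{H} and \eqref{AP}, every coefficient $\phi$ satisfies
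\begin{equation}\label{coef}
|\partial\phi|_m\lesssim r^{-1},\qquad|Z\phi|_k\lesssim r^{-1}+|ZV|_k\quad(k\le2m-1).
\end{equation}

\begin{lem}\label{Lcom}
For $|\alpha|=k\le2m$ we have $P(U)X+b(U)Q_\alpha=f_\alpha$, where
\begin{equation}\label{fa}
\tau^{k/2}|f_\alpha|\lesssim\sigma|V^\flat|+\eps\tau^{-1/2}\big(|ZV|_{k-1}+|Q|_{k-1}\big)+\iota r^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{ecom}
\tau^{k/2}\big(|Q_\alpha-\dv q_\alpha|+|q_\alpha+\nabla J_\alpha|\big)\lesssim\eps\tau^{-1/2}|(Q,q)|_k .
\end{equation}
\end{lem}

\begin{proof}
Multiplying \eqref{pert} by $\phi=h(A_1-\mu)^{-1}$ gives
\[
NV+\sum_j\phi_jZ_jV+\phi bQ=\phi(MV^\flat+F),
\]
where the $\phi_j$ are coefficients. Apply $Z^\alpha$ and multiply by $\phi^{-1}$. The commutators are sums of terms $(Z^\beta Z\tilde\phi)\,Z^{\beta'}(ZV,Q)$, where $\tilde\phi$ is a coefficient and $|\beta|+|\beta'|=k-1$. If $|\beta|\le m$, we use the first bound in \eqref{coef}. Otherwise $|\beta'|\le m$, and we use the second bound together with \eqref{AP}. Since $\tau^{1/2}/r=\eps\tau^{-1/2}$, we obtain the middle term of \eqref{fa}.

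The matrix $M$ is a sum of coefficients times components of $(\bar U_x,\bar Q)$. Therefore
\[
|\phi M|_k\lesssim\sigma\big(1+\tau^{1/2}|ZV|_{k-1}\big),\qquad|\phi F|_k\lesssim\iota r^{-2}\big(1+\tau^{1/2}|ZV|_{k-1}\big).
\]
With $|V|_m\lesssim1$ and Leibniz's rule, this proves \eqref{fa}.

Since $\partial_x=h^{-1}N$, every function $g$ satisfies $\tau^{k/2}|[Z^\alpha,\partial_x]g|\lesssim\eps\tau^{-1/2}|g_x|_{k-1}$. Take $g=J$ and $g=q_1$, and use $J_x=-q_1$ and $\partial_xq_1=Q-\dv_yq'$. This gives \eqref{ecom}.
\end{proof}

Solving the equation for $\partial_xX$, we find coefficients $\kappa$ and $\mathbf a_j$ such that
\begin{equation}\label{Xth}
\partial_xX_\Theta=\kappa Q_\alpha+\sum_j\mathbf a_j\cdot Z_jX+O(|f_\alpha|).
\end{equation}

\begin{lem}\label{Len}
We have $\cR\lesssim E$ and
\begin{equation}\label{en}
\sup_tE+\int(\cR+\cB)\lesssim\cA+\eps\int\cD .
\end{equation}
Also
\begin{equation}\label{en0}
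\cL\lesssim E(t_0)+\iint\tau^ar^{-1}|V|^2+\iota t_0^{a-1}.
\end{equation}
\end{lem}

\begin{proof}
Write $X_\Theta=Q_\alpha+J_\alpha$, and integrate $\tau^{a+k}J_\alpha\dv q_\alpha$ by parts. There is no boundary term. Using \eqref{ecom}, $\tau_x=\eps$ and $|J_\alpha|\le|X|+|Q_\alpha|$, we get
\begin{equation}\label{rad}
\int\tau^{a+k}X_\Theta Q_\alpha\ge\int\tau^{a+k}\big(Q_\alpha^2+|q_\alpha|^2\big)-C\eps\cR_k-C\eps\int\tau^{a+k-1}|X|^2 .
\end{equation}
Summing over $\alpha$ and using the Cauchy--Schwarz inequality gives $\cR\lesssim E$.

Now multiply the equation for $X$ by $\tau^{a+k}SX$. By \eqref{sym}, \eqref{diss}, \eqref{coef} and \eqref{rad},
\begin{multline*}
\frac12\frac d{dt}\int\tau^{a+k}SX\cdot X+c\int_{x=0}\tau^{a+k}|X|^2+\int\tau^{a+k}\big(Q_\alpha^2+|q_\alpha|^2\big)\\
\le C\eps\cR_k+C\int\tau^{a+k}\big(r^{-1}|X|^2+r|f_\alpha|^2\big).
\end{multline*}
For $k=0$ this gives \eqref{en0}, because $r\sigma^2\lesssim r^{-1}$. For $k\ge1$, \eqref{fa} bounds the right side by
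\[
C\eps(\cR+\cD)+C\int\tau^a\big(r\sigma^2|V^\flat|^2+\iota r^{-3}\big).
\]
Summing over $1\le k\le2m$ and adding $\cL$ gives \eqref{en}.
\end{proof}

\begin{lem}\label{Lpt}
Let $\tilde E=E+\iota t^{-1}$. Then
\begin{gather}
\int\tau^{a+1}|\partial V|_{2m-1}^2\lesssim\tilde E,\label{nor}\\
|V|+\tau^{1/2}\big(|\partial V|_{2m-n-1}+|(Q,q)|_{2m-n-1}\big)\lesssim\tau^{-a/2-n/4}\tilde E^{1/2}.\label{pt}
\end{gather}
\end{lem}

\begin{proof}
Put $\mathbf V=(V,Q,q)$, let $|\alpha|=k\le2m-1$, and set $g=q_{\alpha,1}$. By \eqref{fa}, \eqref{ecom} and \eqref{Xth},
\[
\partial_xg=Q_\alpha+f_1,\qquad\partial_xQ_\alpha=g+\kappa Q_\alpha+f_2,\qquad g|_{x=0}=0,
\]
where $\tau^{k/2}(|f_1|+|f_2|+|\kappa_xg|)\lesssim\tau^{-1/2}|\mathbf V|_{k+1}+\iota r^{-2}$. Lemma \ref{Lode} bounds $g$ and $Q_\alpha$. These two equations then bound their $x$-derivatives, and the equation for $X$ bounds $\partial_xX$. Finally $q'=-\nabla_y(V_\Theta-Q)$ and $\partial_xq'=\nabla_yq_1$. Altogether,
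\begin{equation}\label{gain}
|\partial\mathbf V|_k+|(Q,q)|_k\lesssim\tau^{-1/2}(1+\cK)|\mathbf V|_{k+1}+\iota r^{-2}.
\end{equation}
Since $\cR\lesssim E$, we obtain $\int\tau^{a+1}|\partial\mathbf V|^2_{2m-1}\lesssim\tilde E$, and in particular \eqref{nor}.

On a cube of side $l$ we have
\[
\sup|f|^2\lesssim l^{-n}\sum_{\beta\in\{0,1\}^n}l^{2|\beta|}\|\nabla^\beta f\|_{L^2}^2 ,
\]
and each term contains at most one $x$-derivative. We use cubes of side $\tau^{1/2}$, on which $\tau$ varies by a bounded factor. This gives $|\mathbf V|_{2m-n}\lesssim\tau^{-a/2-n/4}\tilde E^{1/2}$. Inserting this bound into \eqref{gain} proves \eqref{pt}.
\end{proof}

The next lemma recovers all of $\cD$ except for the vorticity $\omega=\curl V_u$. We regard $\omega$ as the collection of the $\partial_iV_{u_j}-\partial_jV_{u_i}$ with $i<j$, so that $\omega=0$ if $n=1$.

\begin{lem}\label{Lnull}
Let $\mathcal J=\eps^{-1/2}\cA+\eps^{1/2}\int\cD$. Then
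\begin{equation}\label{comp}
\iint\tau^a|\nabla(V_p,V_\Theta)|_{2m-1}^2\lesssim\mathcal J,\qquad
\int\cD\lesssim\mathcal J+\iint\tau^a|\omega|_{2m-1}^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $|\alpha|=k\le2m-1$. We denote by $\cN$ any finite sum of null forms
\[
\phi\,(\partial_if\,\partial_jg-\partial_jf\,\partial_ig)=\phi\,\big(\partial_i(f\partial_jg)-\partial_j(f\partial_ig)\big).
\]
Here $\phi$ is a coefficient, $\partial_i$ and $\partial_j$ are space or time derivatives, $f$ is $Q_\alpha$ or a component of $X$, and $g$ is a component of $X$. Integration by parts leaves only tangential derivatives on $x=0$:
\[
\Big|\iint\tau^{a+k}\cN\Big|\lesssim\sup_t\int\tau^{a+k}|f||\nabla X|+\iint_{x=0}\tau^{a+k}|f||ZX|+\iint\tau^{a+k}r^{-1}|f||\partial X| .
\]
The first term is $\lesssim\sup\tilde E$, by \eqref{nor}. The third is $\lesssim\eps\int\cD+\eps^{-1}\int t^{-2}E\lesssim\eps\int\cD+\sup E$. For the second we use $|\partial_xQ_\alpha|\lesssim|\partial_xX|+\tau^{-k/2}|(Q,q)|_k$ and the trace inequality, which give
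\[
\int_{x=0}\tau^{a+k}Q_\alpha^2\lesssim\cR+(\cR\cD)^{1/2}.
\]
By \eqref{en}, $\int(\cR\cD)^{1/2}\le\int(\eps^{-1/2}\cR+\eps^{1/2}\cD)\lesssim\mathcal J$. Thus
\begin{equation}\label{nullint}
\Big|\iint\tau^{a+k}\cN\Big|\lesssim\mathcal J .
\end{equation}
Put $\fg=|f_\alpha|+|ZQ_\alpha|+\tau^{-k/2}|(Q,q)|_k$. Then $|P(U)X|\lesssim\fg$. By \eqref{fa} and \eqref{en},
\begin{equation}\label{good}
\iint\tau^{a+k}\big(\fg^2+|\partial X||ZQ_\alpha|\big)\lesssim\mathcal J .
\end{equation}

We first estimate the temperature. We have $\nabla_yX_\Theta=O(\fg)$ and $\partial_xX_\Theta=\partial_xQ_\alpha+O(\fg)$. Multiplying \eqref{Xth} by $\partial_xQ_\alpha$ gives
\[
|\partial_xQ_\alpha|^2=\sum_j\mathbf a_j\cdot\big(Z_jX\,\partial_xQ_\alpha-\partial_xX\,Z_jQ_\alpha\big)+O\big(|\partial X||ZQ_\alpha|+\fg|\partial_xQ_\alpha|\big).
\]
The sum is of type $\cN$, since the part $\mu\partial_x$ of $T$ cancels in it. Hence
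\begin{equation}\label{n1}
|\nabla X_\Theta|^2\le\cN+C\big(\fg^2+|\partial X||ZQ_\alpha|\big).
\end{equation}

Next, the formula for $P(U)$ gives
\begin{align*}
D_tX_p\dv X_u-D_tX_u\cdot\nabla X_p&=\rho^{-1}|\nabla X_p|^2-\gamma p(\dv X_u)^2+\cdots,\\
D_tX_u\cdot\nabla X_\Theta-D_tX_\Theta\dv X_u&=4(\gamma-1)\Theta(\dv X_u)^2-\rho^{-1}\nabla X_p\cdot\nabla X_\Theta+\cdots .
\end{align*}
The dots stand for terms bounded by $C\fg(|\dv X_u|+|\nabla X_p|+|\nabla X_\Theta|)$. Both left sides are of type $\cN$. Adding a large multiple of the second identity to the first, we get
\begin{equation}\label{n2}
|\nabla X_p|^2+(\dv X_u)^2\le\cN+C\big(|\nabla X_\Theta|^2+\fg^2\big).
\end{equation}
The first claim follows from \eqref{nullint}--\eqref{n2}. The second follows from these and from
\begin{gather*}
|\nabla X_u|^2=(\dv X_u)^2+|\curl X_u|^2+\cN,\qquad|X_t|\lesssim|\nabla X|+\fg,\\
\tau^{k/2}|\curl X_u-Z^\alpha\omega|\lesssim\eps|\partial V|_{k-1}.\qedhere
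\end{gather*}
\end{proof}

\begin{lem}[Escape of vorticity]\label{Lvor}
If $n\ge2$, then $\iint\tau^a|\omega|^2_{2m-1}\lesssim\eps^{-1}\cA+\mathcal J$.
\end{lem}

\begin{proof}
Let $\bar\omega=\curl\bar u$. Subtracting the vorticity equations of $U$ and $\bar U$ gives
\[
D_t\omega=\mathbf B(\nabla u,\omega)+\phi(U)\,\nabla\Theta\wedge\nabla p+\mathbf B(\nabla V_u,\bar\omega)-V_{u_1}\partial_x\bar\omega,
\]
where $\mathbf B$ is a constant bilinear map. Since $\bar U$ is planar, each term of $\nabla\Theta\wedge\nabla p$ contains a factor $\nabla_yV_p$ or $\nabla_yV_\Theta$.

Multiply the equation by $h/(u_1-\mu)$, so that the normal derivative appears as $N\omega$, and apply $Z^\alpha$ with $|\alpha|=k\le2m-1$. We argue as in Lemma \ref{Lcom}. When more than $m$ derivatives fall on $\partial U$ or on a differentiated coefficient, the other factor is $O(\eps/r)$ by \eqref{AP}. For the terms with $\bar\omega$ we use \eqref{T1b} and $r^{-1}\le\eps$. The result is
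\begin{equation}\label{vort}
\tau^{k/2}|D_tZ^\alpha\omega|\lesssim r^{-1}\big(|\omega|_k+|\nabla_y(V_p,V_\Theta)|_k+\eps|\partial V|_k+r^{-1}|V|_k\big).
\end{equation}
Let $\varpi=r\tau^{a+k}e^{\Lambda x/r}$. By \eqref{escape},
\[
\varpi_t+\dv(u\varpi)\le-(c\Lambda-C)\varpi/r .
\]
Multiply $D_tZ^\alpha\omega$ by $\varpi Z^\alpha\omega$, integrate, and sum over $\alpha$. The boundary term has the good sign, since $u_1<0$ there. Fix $\Lambda$, independently of $\eps$, so large that the term $|\omega|_k$ in \eqref{vort} is absorbed. We obtain
\begin{multline*}
\iint\tau^a|\omega|_{2m-1}^2\lesssim\int r\tau^a|\omega|^2_{2m-1}\Big|_{t=t_0}+\iint\tau^a|\nabla_y(V_p,V_\Theta)|_{2m-1}^2\\
+\eps^2\int\cD+\int t^{-2}E .
\end{multline*}
The first term on the right is $\lesssim\eps^{-1}E(t_0)$ by \eqref{nor}. The others are $\lesssim\mathcal J$ by \eqref{comp} and \eqref{en}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
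Lemmas \ref{Lnull} and \ref{Lvor} give $\int\cD\lesssim\eps^{-1}\cA+\eps^{1/2}\int\cD$. For small $\eps$ the last term is absorbed. We conclude with \eqref{en}.
\end{proof}

\subsection{Estimates for the perturbation on the half line}\label{S32}

Here $n=1$, $\bar U=U^a$ and $F=-\zeta(t)F^a$. We take either $\zeta=1$ or $\zeta=\zeta_0(t/t_0)$, where $\zeta_0$ is a fixed smooth function that vanishes near $1$ and equals $1$ on $[3/2,\infty)$. By Lemmas \ref{Lw} and \ref{La}, \eqref{H} holds with $\sigma=C_0/r$. We fix $\eps$ as in Proposition \ref{PA}. Constants may now depend on this $\eps$, but not on $t_0$.

We work on an interval where \eqref{AP} holds and $E\le1$. There \eqref{pt} gives
\begin{equation}\label{pt1}
|V|\lesssim r^{-11/20},\qquad|\partial V|_{14}+|(Q,q)|_{14}\lesssim r^{-21/20}.
\end{equation}
Proposition \ref{PA} and \eqref{en0} give
\begin{equation}\label{Ycal}
\sup_tE+\int(\cD+\cR+\cB)\lesssim\mathcal Y:=E(t_0)+t_0^{-2/5}+\iint r^{a-1}|V|^2 .
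\end{equation}
It remains to bound the last integral.

\subsubsection{Diagonalization}

The terms of second order will be bounded by $\fe=\fe_0+|Q|+|Q_x|$, where
\[
\fe_0=r^{-1}|V|+r^{-1/2}\big(|\partial V|+|q|\big)+|\partial TV|+|T(Q,q)|+r^{-2}.
\]

\begin{lem}\label{Le}
We have $\iint r^{a+1}\fe^2\lesssim\mathcal Y$.
\end{lem}

\begin{proof}
For $\fe_0$ this follows from \eqref{Ycal}. Put $f=\partial_xV_\Theta-\kappa Q$. By \eqref{pert}, $f$ is a sum of coefficients times components of $TV$, $MV^\flat$ and $F$. The function $g=q+f$ satisfies
\[
g_x=Q+f_x,\qquad Q_x=g+\kappa Q,\qquad g(0,t)=f(0,t).
\]
By Lemma \ref{La}, $|f_x|+|\kappa_xg|\lesssim\fe_0$. Lemma \ref{Lode} therefore gives $|Q|+|Q_x|\lesssim e^{-cx}|f(0,t)|+\cK\fe_0$. Finally $t^{a+1}|f(0,t)|^2\lesssim\cB+t^{a-3}$.
\end{proof}

Let $\hat A_0$ and $\hat b_0$ be the values of $\hat A$ and $\hat b$ at $(0,0,w)$. Define
\[
v=Y(U)-Y^a,\qquad\tilde v=Y'(R(w))\,TV,\qquad z=v+K\tilde v,
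\]
where
\[
K_{ii}=0,\qquad K_{ij}=\frac{B_{ij}}{(\lambda_i-\lambda_j)(\lambda_j-\mu)}\quad(i\ne j).
\]
Here and below $B_{ij}$, $\lambda_i$ and $\nu_i$ are evaluated at $w$. We write $z'=(z_1,z_2)$.

\begin{lem}\label{Lz}
For $i=1,2,3$,
\begin{equation}\label{zeq}
\partial_tz_i+\lambda_i\partial_xz_i+\delta_{i3}w_xz_3-\partial_x\Pi_i=\Sigma_i,\qquad\Pi_i=\nu_i\partial_xz_i+O(\fe),
\end{equation}
where
\begin{equation}\label{Sig}
|\Sigma_i|\lesssim|\hat F_i|+r^{-1}|z'|+r^{-11/20}|\partial_xz_i|+r^{-1/2}\fe .
\end{equation}
On $x=0$ we have $|\Pi|\lesssim|TV|$ and $|z_3|\lesssim|z_1|+|TV|$.
\end{lem}

\begin{proof}
In the variables $Y$, equation \eqref{pert} reads
\[
v_t+\hat A(Y)v_x+\big(\hat A(Y)-\hat A(Y^a)\big)Y^a_x+\hat b_0q_x=-\zeta\hat F+O(r^{-1/2}\fe).
\]
Here we used $|Y-(0,0,w)|\lesssim r^{-11/20}$ and $|Q^a|\lesssim r^{-3/2}$. By \eqref{diag}, the off-diagonal entries of $\hat A(Y)$ are $O(|v_2|+r^{-1})$. Also $|v_x|\lesssim r^{-1}$, and $Y^a_x=(0,0,w_x)+O(r^{-3/2})$. The third column of $\hat A$ equals $(0,0,Y_3)$ when $Y_1=Y_2=0$. So the third column of $\hat A(Y)-\hat A(Y^a)$ is $(0,0,v_3)+O(|v_1|+|v_2|+r^{-1}|v|)$. Consequently
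\begin{multline}\label{veq}
\partial_tv_i+\lambda_i\partial_xv_i+\delta_{i3}w_xv_3+\hat b_{0,i}q_x\\
=O\big(|\hat F_i|+r^{-1}|(v_1,v_2)|+r^{-11/20}|\partial_xv_i|+r^{-1/2}\fe\big).
\end{multline}
In particular,
\begin{equation}\label{vt}
\tilde v=Tv+O(\fe)=-(\hat A_0-\mu)v_x+O(\fe).
\end{equation}
Now use Lemma \ref{Lcom} with $Z^\alpha=T$. Multiplying by $Y'(R(w))$ and replacing $U$ by $R(w)$ in the coefficients, we get
\begin{equation}\label{vteq}
\tilde v_t+\hat A_0\tilde v_x+\hat b_0(Tq)_x=O(r^{-1/2}\fe).
\end{equation}
Add $K$ times \eqref{vteq} to \eqref{veq}. The derivatives of $K$, $\hat A_0$ and $\hat b_0$ are $O(r^{-1})$, and $r^{-1/2}|\tilde v|+|\tilde v_x|\lesssim\fe$. We obtain the equation in \eqref{zeq} and the bound \eqref{Sig}, with
\[
\Pi=-\hat b_0q-K\hat b_0Tq+[\hat A_0,K]\tilde v .
\]
Since $q=Q_x-\partial_xV_\Theta$, we have $-\hat b_0q=Bv_x+O(\fe)$. By \eqref{vt} and the choice of $K$,
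\[
\Pi=\big(B-[\hat A_0,K](\hat A_0-\mu)\big)v_x+O(\fe)=\operatorname{diag}(\nu_i)\,z_x+O(\fe).
\]
On the boundary $q=Tq=0$, so $|\Pi|\lesssim|TV|$. There we also have $V_pV_{u_1}\le0$, so \eqref{Y} gives $|v_3|\le\frac{\gamma+1}4|v_1|$.
\end{proof}

\subsubsection{Decay estimates}

The third family is damped only inside the fan. Its weight comes from the following supersolution. Put
\[
\mathbf Lf=f_t+(wf)_x-(\nu_3f_x)_x,\qquad\Psi(\varsigma)=(1+\varsigma^4)^{-7/20},\qquad\varsigma=d/\sqrt t .
\]

\begin{lem}\label{Lsup}
For a small fixed $\delta>0$ and all large $t$, the function $\varphi=t^{1-a}w_x+\delta t^{-a}\Psi(\varsigma)$ satisfies
\[
\mathbf L\varphi\ge c\varphi/t,\qquad\varphi\approx t^{-a}\Psi,\qquad|\varphi_x|\lesssim t^{-1/2}\varphi,\qquad r^a\lesssim1/\varphi\lesssim r^{7/5}.
\]
\end{lem}

\begin{proof}
On the support of $\partial w$ we have $r\approx t$ and $G\lesssim\Psi$. The last three claims follow from Lemma \ref{Lw} and $t+d^2\gtrsim r$. Also $\mathbf Lw_x=\partial_x(w_t+ww_x-\nu_3w_{xx})$, so
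\[
t^{a+1}\mathbf L(t^{1-a}w_x)\ge(1-a)tw_x-Ct^{-1/2}\Psi .
\]
The function $\Psi(\varsigma)$ is $C^2$ in $(x,t)$. On the two sides of the fan, $(\partial_t+\lambda_\pm\partial_x)\varsigma=-\varsigma/(2t)$ and $|w-\lambda_\pm|\lesssim t^{-1/2}$. Since $w_x\ge0$ and $|\Psi'|+|\Psi''|\lesssim\Psi/\la\varsigma\ra$, we get
\[
t^{a+1}\mathbf L(t^{-a}\Psi)\ge\Big(-\frac35+\frac7{10}\,\frac{\varsigma^4}{1+\varsigma^4}-\frac C{\la\varsigma\ra}\Big)\Psi .
\]
For some large $L$, the right side is at least $\Psi/20$ when $\varsigma\ge L$. When $\varsigma\le L$ it is at least $-C$, while $tw_x\ge c_L$. Take $\delta$ small and then $t$ large.
\end{proof}

Set $m_1=m_2=r^{7/5}e^{\Lambda x/r}$ and $m_3=1/\varphi$, where $\Lambda$ is a large constant fixed below. Define
\[
\mathcal I(t)=E(t)+\sum_i\int m_iz_i^2 .
\]

\begin{prop}\label{P1}
There are $t_*,\delta_1>0$ with the following property. Let $t_0\ge t_*$ and $\mathcal I(t_0)\le\delta_1$, and let \eqref{AP} hold at $t_0$ with a factor $1/2$ on the right sides. Then the solution is global, satisfies \eqref{pt1}, and
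\begin{equation}\label{Ibound}
\mathcal I(t)\lesssim\mathcal I(t_0)+t_0^{-1/10}.
\end{equation}
\end{prop}

\begin{proof}
For $i=1,2$ we have $\lambda_i<0$ on the boundary. As in \eqref{escape}, $\partial_tm_i+\partial_x(\lambda_im_i)\le-(c\Lambda-C)m_i/r$. Multiply \eqref{zeq} by $m_iz_i$, integrate, and sum over $i=1,2$. Fix $\Lambda$ so large that the term $r^{-1}|z'|$ in \eqref{Sig} is absorbed. For large $t_0$, the terms $\partial_xm_i\,z_i\partial_xz_i$ and $r^{-11/20}m_i|z_i\partial_xz_i|$ are absorbed as well. This gives
\begin{multline}\label{out}
\frac d{dt}\int m_1|z'|^2+c\int r^{2/5}|z'|^2+ct^{7/5}|z'(0,t)|^2\\
\le C\int r^{7/5}\big(\fe^2+r\hat F_1^2+r\hat F_2^2\big)+Ct^{7/5}|TV(0,t)|^2 .
\end{multline}

For $i=3$ put $g=z_3/\varphi$. Multiplying \eqref{zeq} by $g$ gives an identity of the type used in \cite{MMP}:
\begin{multline*}
\tfrac12(\varphi g^2)_t+\tfrac12g^2\,\mathbf L\varphi+\nu_3\varphi g_x^2+\partial_x\big[\tfrac12(w\varphi+\nu_3\varphi_x)g^2-g\Pi_3\big]\\
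=g\Sigma_3-g_x\big(\Pi_3-\nu_3\partial_xz_3\big).
\end{multline*}
By Lemma \ref{Lsup}, the second and third terms control $m_3z_3^2/t$, $\varphi g_x^2$ and $m_3(\partial_xz_3)^2$. After Young's inequality, the right side contributes $Cm_3(t\Sigma_3^2+\fe^2)$. Its part $tr^{-11/10}m_3(\partial_xz_3)^2$ is absorbed for large $t_0$. Using $m_3\lesssim r^{7/5}$ and the boundary bounds of Lemma \ref{Lz}, we obtain
\begin{multline}\label{in}
\frac d{dt}\int m_3z_3^2+\frac ct\int m_3z_3^2\\
\le C\int\big(r^{2/5}|z'|^2+r^{7/5}\fe^2+tm_3\hat F_3^2\big)+Ct^{7/5}\big(|z'|^2+|TV|^2\big)(0,t).
\end{multline}

Lemma \ref{La}(iii), together with $\int\Gamma^2\lesssim\sqrt t$ and $m_3G^2\lesssim t^a$, gives
\[
\int\big(r^{12/5}(\hat F_1^2+\hat F_2^2)+tm_3\hat F_3^2\big)\lesssim t^{-11/10}.
\]
Also $r^{7/5}\le t_0^{-1/5}r^{a+1}$. Add a small multiple of \eqref{in} to \eqref{out}, and use Lemma \ref{Le} and \eqref{Ycal}. We find
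\[
\sup_t\sum_i\int m_iz_i^2+\iint r^{a-1}|z|^2\lesssim\mathcal I(t_0)+t_0^{-1/10}+t_0^{-1/5}\mathcal Y .
\]
Since $|V|\lesssim|z|+|TV|$ and $\iint r^{a-1}|TV|^2\lesssim t_0^{-1}\mathcal Y$, the quantity $\mathcal Y$ obeys the same bound. For large $t_0$ the last term is absorbed, and \eqref{Ibound} follows.

If $\delta_1$ is small and $t_*$ is large, \eqref{Ibound} strictly improves $E\le1$, and \eqref{pt1} strictly improves \eqref{AP}. The solution is therefore global by continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $t_0=t_1/2$, $V(t_0)=0$ and $\zeta=\zeta_0(t/t_0)$. These data are compatible, because the source vanishes near $t_0$. By Proposition \ref{P1}, $U^\sharp=U^a+V$ is global and $\mathcal I(t_1)\lesssim t_1^{-1/10}$. It solves \eqref{RE} exactly for $t\ge3t_1/4$.

Now add $V_0$ at time $t_1$. The equations for $(p,u_1,\Theta)$ do not contain $u'$, so we first ignore that component. The equations express $T^kV(t_1)$ through $x$-derivatives of order at most $k$ and the operator $Q$. Hence $\mathcal I(t_1)$ and the quantities in \eqref{AP} depend continuously on $V_0$ in the norm $\|\la x\ra^9V_0\|_{H^{16}}$. Proposition \ref{P1} applies with initial time $t_1$ and $\zeta=1$. Then \eqref{pt1} gives \eqref{T1a} for these components.

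The transverse velocity solves $D_t\bar u'=0$. Equivalently, $N\bar u'=\phi T\bar u'$ with $\phi=h/(\mu-\bar u_1)$. Commuting with $T^k$ and using \eqref{pt1}, we see that
\[
\Phi=r^3\sum_{k\le10}r^{k/2}|T^k\bar u'|\qquad\text{satisfies}\qquad D_t\Phi\le C\Phi/r .
\]
Backward particle paths stay in the domain, since $\bar u_1<0$ on the boundary. Along each of them $\int dt/r\le C$, by \eqref{escape} and $0\le x/r\le1$. Thus $\Phi\le C(t_1)\|\la x\ra^9V_0\|_{H^{16}}$. For small $V_0$, this bound and the equation give \eqref{T1b}, and hence the rest of \eqref{T1a}.
\end{proof}

\subsection{Estimates for the perturbation on multi-dimensional half space}

Let $\bar U$ be as in Theorem \ref{T1}. We apply Section \ref{S31} with initial time $t_1$ and with $W=U-\bar U$ in place of $V$. By Lemmas \ref{Lw} and \ref{La} and by \eqref{T1a}, assumption \eqref{H} holds with
\[
\sigma=C\big((w_x/r)^{1/2}+r^{-21/20}\big),\qquad\text{so that}\qquad r\sigma^2\lesssim w_x+t^{-11/10}.
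\]
The constant $C_0$ is independent of $t_1$. We may therefore fix a new $\eps$ as in Proposition \ref{PA}, and then require $t_1\ge1/\eps$.

\subsubsection{\emph{A priori} estimates}

It remains to estimate $\cL$. We use the relative entropy, whose sign along a rarefaction curve is classical \cite{LX}.

\begin{lem}\label{Lent}
If $t_1$ is large and \eqref{AP} holds, then $\cL\lesssim\|W_0\|_{L^2}^2$.
\end{lem}

\begin{proof}
Put $\psi=u-\bar u$, $\tilde s=s-\bar s$, and
\[
\eta_0=e-\bar e+\bar p(\rho^{-1}-\bar\rho^{-1})-\bar\theta\tilde s,\qquad\eta=\rho\big(\eta_0+\tfrac12|\psi|^2\big)\approx|W|^2 .
\]
We have $\rho D_te=-p\dv u-Q[U]$ and $\rho\theta D_ts=-Q[U]$. Together with the Gibbs relation for $\bar U$, these give
\[
\rho D_t\eta_0=-(p-\bar p)\dv u-\Big(1-\frac{\bar\theta}\theta\Big)Q[U]+\Big(1-\frac\rho{\bar\rho}\Big)D_t\bar p-\rho\tilde sD_t\bar\theta .
\]
Insert the equations for $\bar p$ and $\bar\theta$, and add the equation for $\frac12|\psi|^2$. The result is
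\begin{equation}\label{ent}
\eta_t+\dv\big(u\eta+(p-\bar p)\psi\big)+\rho\,\mathcal Q+\Big(1-\frac{\bar\theta}\theta\Big)Q[U]=(\gamma-1)\Big(\frac\rho{\bar\rho}(1+\tilde s)-1\Big)\bar Q,
\end{equation}
where
\[
\mathcal Q=\bar u_{1x}\big(\psi_1^2+(\gamma-1)\eta_0\big)+\bar\theta_x\tilde s\psi_1+\psi_1\psi'\cdot\bar u'_x .
\]

Let $k=(\gamma-1)(\bar\theta/\gamma)^{1/2}$. The definition of $R(w)$, Lemma \ref{La} and Theorem \ref{T1} give
\[
\mathcal Q=\frac{2w_x}{\gamma+1}\big(\psi_1^2+(\gamma-1)\eta_0+k\tilde s\psi_1\big)+O\big(r^{-21/20}|W|^2\big).
\]
Let $\vartheta_1=\bar\rho/\rho-1$ and $\vartheta_2=\theta/\bar\theta-1$. To leading order,
\[
\eta_0=\frac{\bar\theta}2\Big(\vartheta_1^2+\frac{\vartheta_2^2}{\gamma-1}\Big),\qquad\tilde s=\vartheta_1+\frac{\vartheta_2}{\gamma-1}.
\]
To this order the Cauchy--Schwarz inequality gives $k^2\tilde s^2\le2(\gamma-1)\eta_0$, and so $|k\tilde s\psi_1|\le\frac34\psi_1^2+\frac23(\gamma-1)\eta_0$. Since $W$ is small,
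\[
\mathcal Q\ge cw_x|W^\flat|^2-Cr^{-21/20}|W|^2 .
\]

The right side of \eqref{ent} equals $(1-\bar\theta/\theta)\bar Q+O(|\bar Q||W|^2)$, and $|\bar Q|\lesssim r^{-21/20}$. Write $1-\bar\theta/\theta=\phi W_\Theta$ with a positive coefficient $\phi$. With $(J,q,Q)=(J,q,Q)[W]$,
\[
\int\phi W_\Theta Q=\int\phi\big(Q^2+|q|^2\big)-\int J\nabla\phi\cdot q\ge c\int\big(Q^2+|q|^2\big)-Ct^{-2}\int|W|^2 .
\]
On the boundary, $-u_1\eta-(p-\bar p)\psi_1\ge c|W|^2$. Integrating \eqref{ent}, we conclude that
\[
\frac d{dt}\int\eta+c\int\big(w_x|W^\flat|^2+Q^2+|q|^2\big)+c\int_{x=0}|W|^2\le Ct^{-21/20}\int\eta .
\]
Gronwall's inequality and the bound on $r\sigma^2$ complete the proof.
\end{proof}

\subsubsection{Large-time behavior}

\begin{proof}[Proof of Theorem \ref{T2}]
The equations give $E(t_1)\le C(t_1)\delta^2$. For small $\delta$, Sobolev's inequality shows that \eqref{AP} holds at $t_1$ with a factor $1/2$. As long as \eqref{AP} holds, Proposition \ref{PA} and Lemma \ref{Lent} give $E\le C(t_1)\delta^2$. Since $2m-n-1\ge m$, \eqref{pt} yields
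\[
|W|+r^{1/2}\big(|\partial W|_m+|(Q,q)|_m\big)\le C(t_1)\,\delta\,r^{-n/4}.
\]
Because $n\ge2$, this strictly improves \eqref{AP} when $\delta$ is small. The solution is therefore global, and the estimates hold for all time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t_1$ so large that Theorems \ref{T1} and \ref{T2} apply, and set $U^*(x,t)=U^\sharp(x,t+t_1)$. These theorems give global existence, the $L^2$ bound and \eqref{Wrate}. With Lemma \ref{La} and $q[U^a]=Q^a_x-\Theta^a_x$, they also give \eqref{grad}.

In the unshifted time variable,
\[
U=R(w)+O(t^{-11/20})+W .
\]
The upper bound in \eqref{rate} follows from Lemma \ref{Lw}(i) and $|W|\lesssim t^{-1/2}$. For the lower bound, take $x=\lambda_-t$ and let $|y|\to\infty$. Then $W\to0$, while $|R(w)-U^r|\ge ct^{-1/2}$. The time shift changes $U^r$ only by $O(t^{-1})$.

In the non-reflecting case we choose $U^a=U_+$ for large $\xi$. Then $F^a$ decays exponentially in $x$, and so $U^\sharp-U_+\in\cS$ at each time.
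\end{proof}

\begin{proof}[Proof of Proposition \ref{neg}]
Since $u_1\ge0$ on the boundary, forward particle paths remain in the closed half space. In case (i) we have $D_tu'=0$, which proves the claim.

In case (ii) the pressure is invariant under rotations, so $D_t(y_1u_3-y_2u_2)=0$. Suppose that $\sup|u'(t)|=o(t^{-1/2})$. Then $|y(t)|=o(t^{1/2})$ along every particle path, and so $y_1u_3-y_2u_2$ tends to zero along it. This quantity would then vanish identically at $t=0$, a contradiction.
\end{proof}

\end{document}
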